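# Limit Laws for First-Order and Fixed-Point Logic in Tropical Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the tropical semiring, the value of a sentence is the least total cost of establishing it. We study this value when the costs of literals are independent random variables, for instance exponential or uniform ones. The underlying random structure may have dense relations, and also sparse relations of density $n^{-\beta}$ that occur only positively.

For irrational $\beta$, every first-order sentence has an exponent $\alpha$ such that its cost is $n^{\alpha+o(1)}$, and the cost divided by $n^\alpha$ converges in distribution. For dense relations and exponential or uniform costs, finite exponents are rational. It follows that first-order logic has a convergence law in the Viterbi and Łukasiewicz semirings, where the 0-1 law fails.

For fixed-point logic and finite-variable infinitary logic the exponent still exists, for all but countably many $\beta$. In Boolean semantics, every negation-free sentence of these logics obeys the 0-1 law on $G(n,n^{-\beta})$ for all values of $\beta$ except at most one.

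## 1 Introduction

Semiring semantics replaces the truth value of a sentence by an element of a commutative semiring. In the tropical semiring, literals carry costs, disjunctions and existential quantifiers select the cheapest alternative, and conjunctions and universal quantifiers add costs up. A sentence thus defines an optimisation problem. The Viterbi semiring of confidence scores is isomorphic to the tropical semiring, and the Łukasiewicz semiring is a quotient of it. We ask how these values behave on large random inputs.

Let us first recall the Boolean situation. On dense random structures, the 0-1 law holds for first-order logic [9, 11] and for finite-variable infinitary logic $L^\omega_{\infty\omega}$, which contains the fixed-point logic LFP [16]. The sparse graph $G(n,n^{-\beta})$, with $0<\beta<1$, is more delicate. Shelah and Spencer [21] proved the first-order 0-1 law for irrational $\beta$, whereas for rational $\beta$ even convergence fails. For $L^\omega_{\infty\omega}$ and LFP, the law also fails at irrational $\beta$ [12, 18, 20].

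Grädel, Helal, Naaf and Wilke [13] carried the first-order 0-1 law over to lattice semirings and the natural semiring. Their results for the tropical and Viterbi semirings are partial. They are derived from the lattice case, under the assumption that the best semiring value has positive probability, and so do not cover uniformly distributed confidence scores. That paper also proposes two further directions: sparse random models with their phase transitions, and inexpressibility results for numerical parameters.

We address all three questions. Our main results are the following.

- **Convergence for first-order logic** (Theorems 6.3 and 8.2). Each sentence has an exponent $\alpha$ of an explicit arithmetic form, and its cost divided by $n^\alpha$ has a limit distribution. Consequently, its Viterbi and Łukasiewicz values converge in distribution.
- **A 0-1 law for exponents** (Corollary 5.2). For LFP and $L^\omega_{\infty\omega}$, the logarithm of the cost to base $n$ converges in probability, for all but countably many $\beta$.
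- **Phase transitions** (Corollary 5.3). Each negation-free sentence of LFP or $L^\omega_{\infty\omega}$ has a threshold exponent on $G(n,n^{-\beta})$. So the known failures of the 0-1 law for these logics depend essentially on negation.

As an application, no first-order sentence approximates the sum of all shortest-path distances within a factor $o(\log n)$, even on random inputs.

The first result is not what the Boolean theory suggests. The literals of cost at most $n^{-s}$ form a sparse random structure, and the cost of a sentence depends on these structures at precisely the rational densities where Boolean convergence fails. We use the fact that a tropical universal quantifier is a sum. Up to boundedly many exceptional terms, this sum is an average, and we show that such averages can be eliminated uniformly in their parameters. The second and third results come from a single inequality, which compares two independent random interpretations of different sizes.

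Limit laws for other real-valued logics are proved in [1, 3, 6]. The closest is the concentration theorem of Benedikt and Zhukovskii [6], for terms with sums, minima and maxima on unweighted graphs with constant density or irrational exponent. It does not treat random weights, rational exponents or recursion. Frieze, Pegden and Sorkin [10] found the limit distribution of the cheapest copy of a strictly balanced graph, which is the value of an existential sentence.

Safe and rigid extensions, predimensions and closures come from [4, 21, 22]. Closures were used in pebble games on random inputs by Atserias [2]. Our sunflower argument follows the approximation method of monotone circuit complexity, as in [19].

## 2 Tropical semantics

Let $\tau$ be a finite relational vocabulary with positive arities. Formulae are in negation normal form. An interpretation $\pi$ assigns a cost in $[0,\infty]$ to each literal over $[n]$. True equalities and inequalities cost $0$, and false ones cost $\infty$. The valuation $\pi[\![\varphi(\mathbf a)]\!]$ interprets $\lor$ and $\exists$ by minima, and $\land$ and $\forall$ by sums. It is monotone in the costs, and multiplying all costs by $t>0$ multiplies it by $t$. The maps $t\mapsto e^{-t}$ and $t\mapsto\max(0,1-t)$ turn it into the Viterbi and the Łukasiewicz valuation.

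In $L^k_{\infty\omega}$, infinite disjunctions are infima and infinite conjunctions are sums. Fixed points are taken in the natural order of the semiring [8], which reverses the numerical order. So least fixed points are obtained by transfinite iteration from $\infty$, and greatest fixed points by iteration from $0$. A *$k$-variable formula* is a formula of $L^k_{\infty\omega}$, or an LFP-formula with at most $k$ variables in which no parameter of a fixed point is bound again inside it.

For first-order formulae we use the excluding quantifiers $\exists^{\neq}$ and $\forall^{\neq}$ of [13]. They range over the elements distinct from all variables in the current context. Every formula can be rewritten with them, and is then evaluated only on tuples of distinct elements. Equalities become the constants $0$ and $\infty$.

## 3 Random interpretations

**Definition 3.1.** A distribution function $F$ on $(0,\infty)$, with $\Lambda=-\log(1-F)$, is *regular* if there are $\lambda,d,\kappa>0$ such that

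- (R1) $F(t)\sim\lambda t^d$ as $t\to0$, and
- (R2) $\Lambda(ut)\ge u^\kappa\Lambda(t)$ for all $u\ge1$ and $t>0$.

Exponential distributions and the uniform distribution on $(0,1)$ are regular, with $d=\kappa=1$.

Each symbol of $\tau$ is declared *dense* or *sparse*. A formula is *admissible* if no sparse symbol is negated in it. In particular, all formulae are admissible if all symbols are dense.

**Definition 3.2.** Fix a regular $F$, $q\in(0,1]$ and $\beta>0$. Independently for each atom $e$ over $[n]$, choose a *sign* $\chi(e)$ and an independent *weight* $w(e)$ with distribution $F$. The sign is $+$ with probability $q$ for dense symbols and $n^{-\beta}$ for sparse symbols, and is $-$ otherwise. The *random interpretation* $\pi$ gives cost $w(e)$ to the literal selected by $\chi(e)$, and cost $\infty$ to its complement.

If $q=1$, we regard negated dense atoms as false and do not use the sign $-$ for them. All proofs apply unchanged to undirected graphs, whose atoms are unordered pairs.

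We write *whp* for "with probability tending to 1". The letters $c,C$ denote positive constants independent of $n$, which may change between occurrences. Regularity gives $F(t)\le Ct^d$ for all $t$, and $1-F(t)\le\exp(-ct^\kappa)$ for $t\ge1$. So for every $\epsilon>0$, whp all weights lie in $[n^{-C},n^\epsilon]$.

An *$\eta$-layer* is a family of independent weights with $\Pr[w(e)>t]=\exp(-\eta\Lambda(t))$. The original weights are a 1-layer. The minimum of an $\eta$-layer and an independent $\eta'$-layer is an $(\eta+\eta')$-layer.

**Example 3.3.** Take dense symbols, $q=1/2$ and standard exponential weights, that is, uniform confidence scores. The cost of $\forall x\exists y\,Exy$ tends to $2$, and that of $\forall x\forall y\exists z(Exz\land Ezy)$ has order $n^{3/2}$. The cost of $\forall x\exists y\,Py$ is $n$ times the minimum of about $n/2$ weights. Its Viterbi value therefore converges in distribution to the square of a uniform variable. So there is no 0-1 law for values.

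## 4 Extension properties

**Definition 4.1.** A *constraint* on an atom $e$ is a triple $(\sigma,s,u)$, consisting of a sign $\sigma$, a *scale* $s\in\mathbb R$ and a *bound* $u>0$. For sparse symbols we require $\sigma=+$. The constraint holds if $\chi(e)=\sigma$ and $w(e)\le un^{-s}$. Its *height* is $d\max(s,0)$, plus $\beta$ if the symbol is sparse.

A *pattern* is a finite set $H$ with at most one constraint on each atom over $H$. A *shape* is a pattern with unspecified bounds, and $H[K]$ denotes the shape $H$ with all bounds set to $K$.

A constraint of height $h$ holds with probability $(a+o(1))n^{-h}$ for some $a>0$. An atom is *inside* $B$ if all its arguments are in $B$. For $A\subseteq B\subseteq H$ put
$$\delta(B)=|B|-\sum(\text{heights of the constraints inside }B),\qquad \delta(B/A)=\delta(B)-\delta(A).$$
The function $\delta$ is submodular: $\delta(A\cup B)+\delta(A\cap B)\le\delta(A)+\delta(B)$. Over a set $R\subseteq H$, we call $H$

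- *safe* if $\delta(B/R)>0$ whenever $R\subsetneq B\subseteq H$;
- *weakly safe* if $\delta(B/R)\ge0$ for all such $B$;
- *balanced* if it is weakly safe and $\delta(H/R)=0$;
- *rigid* if $\delta(H/B)<0$ whenever $R\subseteq B\subsetneq H$.

If $H$ is weakly safe over $R$, submodularity gives a largest $B\supseteq R$ with $\delta(B/R)=0$, and $H$ is safe over $B$.

Let $f\colon R\to[n]$ be injective. An *extension* of $f$ is an injection $g\colon H\to[n]$ that extends $f$ and satisfies all constraints not inside $R$. It is a *copy of $H$ over $f$* if the constraints inside $R$ hold as well.

We shall often use the following estimate. Condition on an event that depends only on the atoms inside a set $Y\supseteq f(R)$. By independence, the expected number of extensions $g$ with $g^{-1}(Y)=B$ is then at most
$$C(|Y|+1)^{|H|}\,n^{\delta(H/B)}.\tag{1}$$

**Lemma 4.2.**

1. With probability $1-n^{-\omega(1)}$, every $f$ has at most $(\log n)^C\max_{R\subseteq B\subseteq H}n^{\delta(H/B)}$ extensions.
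2. If $H$ is rigid over $R$, then whp every $f$ has at most $C$ extensions.

*Proof.* (1) Let $M$ be the maximum. Applying (1) to $k$ extensions in turn bounds the $k$-th moment of their number by $(Ck^{|H|}M)^k$. Take $k=\lceil\log n\rceil$, and use Markov's inequality and a union bound over $f$.

(2) Choose $\xi>0$ with $\delta(H/B)\le-\xi$ for all $R\subseteq B\subsetneq H$, and an integer $k>|R|/\xi$. If $f$ has more than $(k|H|)^{|H|}$ extensions, we can select $k$ of them in turn so that each uses a new element. By (1), the expected number of such sequences, over all $f$, is $O(n^{|R|-k\xi})=o(1)$. ∎

**Lemma 4.3.**

1. If $H$ is safe over $R$, then whp every $f$ has an extension.
2. Suppose that $\beta$ is irrational or that there are no sparse symbols. Let the shape $H$ be weakly safe over $R$, and let the weights be an $\eta$-layer. Let $T(f)$ be the least positive integer $t$ such that $f$ has an extension to $H[t]$. Then whp $\chi$ is such that $\mathbb E[T(f)\mid\chi]\le C$ for every $f$.

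*Proof.* We use Janson's inequality [15, Theorem 2.18]. Consider events that are conjunctions of independent Boolean variables, and let $\mu$ be the sum of their probabilities. Let $\Delta$ be at least the sum of $\Pr[A\cap A']$ over all ordered pairs of events that are equal or share a variable. Then the probability that no event occurs is at most $\exp(-\mu^2/2\Delta)$.

Assume $H\ne R$. Split $[n]\setminus f(R)$ into nearly equal parts, one for each vertex of $H\setminus R$, and consider only maps $g$ that send each vertex into its part. Each atom is then subject to at most one constraint. Take one sign function and $k$ independent layers. For every $g$ and every layer, consider the event that $g$ is an extension in that layer.

For $R\subsetneq B\subseteq H$, consider the constraints inside $B$ but not inside $R$. Let $\mu_B$ be $n^{|B\setminus R|}$ times the probability that they hold. Let $\nu_B$ be $n^{|B\setminus R|}$ times the probability that their signs are right. Group pairs of events by the set $B$ on which their maps agree, and by whether their layers coincide. This gives $\Delta/\mu^2\le C\sum_B(1/(k\mu_B)+1/\nu_B)$, and hence
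$$\Pr[\text{no layer has an extension}]\le\exp\big(-c\min_B\min(k\mu_B,\nu_B)\big).\tag{2}$$
For part 1, take $k=1$ and note that $\nu_B\ge\mu_B\ge n^c$.

For part 2, apply (2) to $H[t]$ with $1\le t\le n^\gamma$, where $\gamma>0$ is small. The exponent of $\nu_B$ is at least $\delta(B/R)\ge0$, and it is non-zero by the assumption on $\beta$. So $\nu_B\ge n^c$. If one of the constraints counted in $\mu_B$ has positive scale, then $\mu_B\ge ct^d$. Otherwise $\mu_B\ge c\nu_B$.

With $k=\lceil\log^2n\rceil$, we obtain
$$\mathbb E\big[\Pr[T(f)>t\mid\chi]^k\big]\le\exp(-ckt^d).$$
By Markov's inequality and a union bound, whp $\Pr[T(f)>t\mid\chi]\le\exp(-ct^d/2)$ for all $f$ and all integers $1\le t\le n^\gamma$. In particular, some map has the right signs. Using this map alone gives $\mathbb E[T(f)^2\mid\chi]\le n^C$. By Cauchy–Schwarz, the event $T(f)>n^\gamma$ contributes only $o(1)$ to the expectation. ∎

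A *dense type* over a set $Z$ assigns signs to all atoms with dense symbols that are inside $Z\cup\{y\}$ and contain the new variable $y$. Chernoff's bound gives the usual strong extension property.

**Lemma 4.4.** For every $r$ there is $\rho>0$ such that whp, over every set $Z$ of at most $r$ elements, every dense type is realised by at least $\rho n$ elements outside $Z$.

The next lemma is a version, for patterns, of the convergence of subgraph containment probabilities [7].

**Lemma 4.5.** Fix $f\colon R\to[n]$ and finitely many patterns containing $R$. The probability of every Boolean combination of the events "$H$ has a copy over $f$" converges.

*Proof.* The *outcome* on a set $Y$ records, for each atom inside $Y$, which of the triples $(\sigma,s,u)$ occurring in the patterns it satisfies. On a fixed finite set, an outcome has probability $(a+o(1))n^{-h}$ with $a\ge0$. Here $h$ is the sum, over the atoms, of the greatest height of a satisfied triple, taken as $0$ if there is none.

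We use induction on $v=\max|H\setminus R|$, for all $R$ simultaneously. The case $v=0$ is clear. By conditioning on the outcome on $f(R)$, we may assume that there are no constraints inside $R$. By inclusion–exclusion, it suffices to treat a union of our events.

Patterns that are not weakly safe whp have no copy. By Lemma 4.3(1), each remaining pattern may be replaced by its largest balanced subpattern. If one of these is $R$, the limit is 1. Otherwise choose in each $H$ a minimal $P_H\supsetneq R$ with $\delta(P_H/R)=0$.

Call a set $W$ *occupied* if $W=g(P_H\setminus R)$ for a copy $g$ of some $P_H$. Let $E_W$ be the event that $W=g(P_H\setminus R)$ for a copy $g$ of some $H$. We want the probability of $\bigcup_WE_W$. Let $S_k$ be the sum of $\Pr[E_{W_1}\cap\dots\cap E_{W_k}]$ over all sets of $k$ distinct $W_j$.

Suppose that two of the $W_j$ intersect, say $W_1\cap W_2\neq\varnothing$ and $W_2\not\subseteq W_1$. Apply (1) to the sets in turn. By minimality of $P_H$, the second contributes a negative exponent, and no set contributes a positive one. So these terms sum to $o(1)$.

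Disjoint sets are occupied independently. Therefore $\limsup S_k\le C^k/k!$, where $C$ bounds the expected number of occupied sets.

For given sizes $|W_j|$, all disjoint terms are equal, and there are $(a+o(1))n^{\sum|W_j|}$ of them. Split such a term according to the outcome on $Y=f(R)\cup\bigcup_j W_j$. An outcome in which all $W_j$ are occupied has $h\ge\sum|W_j|$. Given this outcome, $\bigcap_j E_{W_j}$ is a Boolean combination of extension events over $Y$ with fewer than $v$ new vertices. Its probability converges by induction. So each $S_k$ converges, and the Bonferroni inequalities complete the proof. ∎

## 5 The 0-1 law for exponents

We now compare a random interpretation with a second one that is at least as large and whose sparse relations are slightly denser. In this section $\beta$ need not be irrational.

**Theorem 5.1.** Fix $k\ge1$, $\epsilon>0$ and $0<\beta'<\beta$. There are properties of interpretations, called *thin* and *saturated*, that hold whp for the parameters $\beta$ and $\beta'$, respectively, and have the following consequence. Let $\pi$ be thin on $[n]$ and $\pi'$ saturated on $[N]$, with $N\ge n\ge3$. Then every admissible $k$-variable sentence $\psi$ satisfies
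$$\pi'[\![\psi]\!]\le N^\epsilon\,\pi[\![\psi]\!]^{\theta},\qquad\text{where }\theta=\frac{\log N}{\log(n/\log n)}.$$
Moreover, if $\psi$ is true in the Boolean structure given by the signs of $\pi$, then it is true in that of $\pi'$.

*Proof.* Put $m=n/\log n$, so that $m^\theta=N$ and $\theta\ge1$.

*Demands.* Let $e$ be an atom of $\pi$ that is dense or has sign $+$. Let $s(e)$ be the largest positive multiple of $\epsilon/3$ with $w(e)\le m^{-s(e)-\epsilon/3}$. If there is none, put $s(e)=-\epsilon/3$. The *demand* of $e$ is the constraint $(\chi(e),s(e),1)$. An atom of $\pi'$ that satisfies this demand has weight at most
$$N^{-s(e)}\le N^\epsilon w(e)^\theta.\tag{3}$$
The demands turn every $B\subseteq[n]$ into a pattern. We write $\delta'$ for its function $\delta$, computed with $\beta'$.

Whp all $s(e)$ are bounded by a constant, so that only finitely many demands occur. Moreover, whp every atom satisfies its own demand in $\pi$, and does so even with scale $s(e)+\epsilon/4$ if $s(e)>0$. Compute the heights of these stronger constraints with $\beta$, and write $\delta$ for the resulting function. Each new height is at least $1+c$ times the height of the demand.

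By the first moment method, whp $\delta(B)\ge0$ for all sets of any fixed size. Hence there is $\xi\in(0,1)$, independent of that size, such that with $\ell=\lceil k/\xi\rceil$ we have whp
$$\delta'(B)\ge\xi|B|\quad\text{whenever }|B|\le2\ell.\tag{4}$$

*Closures.* For $|X|\le k$, minimise $\delta'$ over the supersets of $X$ of size at most $2\ell$. By (4), every minimiser has at most $\ell$ elements. By submodularity there is therefore a largest minimiser, which we call $\operatorname{cl}X$.

If $X\subseteq Y$, submodularity also gives $\operatorname{cl}X\subseteq\operatorname{cl}Y$. By maximality, $\operatorname{cl}Y$ is safe over $\operatorname{cl}X$. Note that $\operatorname{cl}\varnothing=\varnothing$, and that $\operatorname{cl}(X\cup\{b\})=\operatorname{cl}X$ if $|X|<k$ and $b\in\operatorname{cl}X$.

Let $|X|<k$ and $A=\operatorname{cl}X$. Call $b\notin A$ *generic* if $\operatorname{cl}(X\cup\{b\})=A\cup\{b\}$ and $\delta'(A\cup\{b\}/A)=1$.

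Suppose that $b\notin A$ is not generic, and let $B=\operatorname{cl}(X\cup\{b\})$. Then $\delta'(B/A)\le1$, and some demand inside $B$ but not inside $A$ has positive height. It follows that $\delta(B/A)<1$. By safety, $\delta(B/B')\le\delta'(B/B')<1$ also for $A\subsetneq B'\subseteq B$. Lemma 4.2(1), applied to finitely many patterns, shows that whp there are only $o(n)$ such elements $b$, uniformly in $X$. With Lemma 4.4 we obtain, whp:

(∗) For every $X$ with $|X|<k$, every dense type over $\operatorname{cl}X$ is realised by at least $m$ generic elements.

Call $\pi$ *thin* if the scales $s(e)$ obey the constant bound, and (4) and (∗) hold. Call $\pi'$ *saturated* if all its weights are at most $N^{\epsilon/3}$, and the conclusion of Lemma 4.3(1) holds for all safe extensions of size at most $\ell$ formed from the finitely many demands.

*The induction.* An *embedding* of $A\subseteq[n]$ is an injection into $[N]$ that satisfies all demands inside $A$. Call two functions $P\colon[n]^k\to[0,\infty]$ and $P'\colon[N]^k\to[0,\infty]$ *related* if
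$$P'(f\mathbf a)\le N^\epsilon P(\mathbf a)^\theta$$
for every $\mathbf a$ and every embedding $f$ of $\operatorname{cl}\mathbf a$.

The valuations of equalities and inequalities are related, and so are those of admissible literals, by (3). Relatedness is preserved by arbitrary infima and suprema. It is preserved by arbitrary sums, since $\sum t_i^\theta\le(\sum t_i)^\theta$. It is preserved by substitution of variables, since closure is monotone.

For the quantifiers, let $Q,Q'$ be related. Fix the other $k-1$ arguments, let $X$ be their set, and let $f$ be an embedding of $A=\operatorname{cl}X$. We display only the quantified argument.

For every $b$, saturation extends $f$ to an embedding of $\operatorname{cl}(X\cup\{b\})$. Hence $\min Q'\le N^\epsilon(\min Q)^\theta$, which settles $\exists$.

For $\forall$, first note that $Q'(fb)\le N^\epsilon Q(b)^\theta$ for $b\in A$. Put $S=\sum_{b\notin A}Q(b)$ and let $b'\notin f(A)$. By (∗), some generic $b$ with $Q(b)\le S/m$ has the same dense type over $A$ as $b'$ has over $f(A)$. The demands inside $A\cup\{b\}$ that involve $b$ have height $0$, so they concern dense symbols and have scale $-\epsilon/3$. Thus $f\cup\{b\mapsto b'\}$ is an embedding, and $Q'(b')\le N^\epsilon(S/m)^\theta$. Since $m^\theta=N$,
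$$\sum_{b'}Q'(b')\le N^\epsilon\Big(\sum_{b\in A}Q(b)^\theta+S^\theta\Big)\le N^\epsilon\Big(\sum_bQ(b)\Big)^\theta.$$

By transfinite induction, corresponding stages of fixed-point iterations are related, and hence so are the fixed points. Every $\operatorname{cl}\mathbf a$ is safe over $\varnothing$ and so has an embedding. This proves the inequality for sentences.

For the Boolean statement, give true literals cost $0$ and false literals cost $\infty$. These valuations are related too, and the same induction applies. ∎

**Corollary 5.2 (0-1 law for exponents).** Let $\psi$ be an admissible sentence of LFP or $L^\omega_{\infty\omega}$. For all but countably many $\beta$, the variable $\log_n\pi[\![\psi]\!]$ converges in probability to a constant in $[-\infty,\infty]$. If there are no sparse symbols, it always does.

*Proof.* Let $X_n=\log_n\pi[\![\psi]\!]$, and put
$$\alpha_-(\beta)=\sup\{a:X_n\ge a\text{ whp}\},\qquad\alpha_+(\beta)=\inf\{a:X_n\le a\text{ whp}\}.$$
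Let $\beta'<\beta$ and $a>\alpha_-(\beta)$. For arbitrarily large $n$ there is a thin $\pi$ with $X_n<a$. Fix one with $n$ large enough. By Theorem 5.1, all saturated $\pi'$ with $N\ge n$ satisfy $\pi'[\![\psi]\!]\le N^{a+2\epsilon}$. Hence
$$\alpha_+(\beta')\le\alpha_-(\beta)\le\alpha_+(\beta).$$
So $\alpha_+$ is monotone, and it agrees with $\alpha_-$ wherever it is continuous. Without sparse symbols it is constant. ∎

**Corollary 5.3 (Threshold exponents).** For every admissible sentence $\psi$ of LFP or $L^\omega_{\infty\omega}$ there is $\beta_\psi\in[0,\infty]$ such that $\psi$ is whp true for $\beta<\beta_\psi$ and whp false for $\beta>\beta_\psi$.

*Proof.* If the probability of $\psi$ does not tend to $0$ at $\beta$, then $\psi$ holds in some thin interpretation. By Theorem 5.1 it then holds whp at each $\beta'<\beta$. ∎

If $\psi$ is an LFP-sentence with only least fixed points, these close after finitely many steps in the one thin interpretation used in this proof. So for $\beta<\beta_\psi$, a number of iterations independent of $n$ suffices whp.

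**Example 5.4.** Fix a graph $H$, and repeatedly add to $G(n,p)$ every edge that completes a new copy of $H$. The statement that this process reaches the complete graph is a negation-free LFP-sentence. Balogh, Bollobás and Morris [5] asked for its threshold, which was recently determined for every $H$ in [17]. Corollary 5.3 shows that a threshold exponent exists for every process definable in this way.

## 6 Exponents of first-order sentences

From now on, formulae are first-order and admissible, and $\beta$ is irrational if there are sparse symbols. For $s\in\mathbb R$ put
$$V^s_\varphi(\mathbf a)=n^s\pi[\![\varphi(\mathbf a)]\!].$$
For $\varphi=\forall^{\neq}y\,\vartheta$ we then have
$$V^s_\varphi(\mathbf a)=\sum_{b\notin\mathbf a}V^s_\vartheta(\mathbf a,b)=\frac1n\sum_{b\notin\mathbf a}V^{s+1}_\vartheta(\mathbf a,b).\tag{5}$$

We describe formulae by patterns whose *roots* are the free variables. A *gluing* of two patterns with the same roots identifies some non-roots of one with non-roots of the other. It is discarded if signs conflict, and otherwise keeps on each atom the constraint that is stronger for large $n$. Two patterns both have copies over $\mathbf a$ exactly when one of their gluings does.

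Let $H$ have roots $\mathbf x,y$. A *minimiser* is a set that has least $\delta$ among the subsets of $H$ containing $\mathbf x$. Minimisers are closed under union and intersection. The smallest is rigid over $\mathbf x$, and $H$ is safe over the largest. Call $H$ *frequent* if $\delta(B)\ge\delta(A)+1$ for all $B\supseteq\mathbf x\cup\{y\}$, where $A$ is a minimiser. Otherwise call it *rare*.

**Lemma 6.1.** If $H$ is rare, then whp, for every $\mathbf a$, it has a copy over $(\mathbf a,b)$ for at most $n^{1-c}$ elements $b$. If $H$ is frequent and $A$ is a minimiser, then $y\notin A$, $\delta(A\cup\{y\}/A)=1$, and $H$ is weakly safe over $A\cup\{y\}$.

*Proof.* In the rare case, apply Lemma 4.2(1) over $\mathbf x$ to a set $B$ that violates the inequality. In the frequent case, use $\delta(A\cup\{y\})\le\delta(A)+1$. ∎

Suppose that a minimiser $A_H$ has been chosen in each of finitely many frequent patterns. A *system* is a finite set $J\supseteq\mathbf x$ with a set of *entries* $(H,\iota)$, where $\iota\colon A_H\to J$ is injective and fixes $\mathbf x$. We require that the images cover $J\setminus\mathbf x$ and that their constraints have compatible signs. These constraints make $J$ a pattern. Every collection of copies of the $A_H$ over $\mathbf a$ is a copy of a system.

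For a set $\mathcal S$ of shapes, we say that $\mathcal S[K]$ *holds at* $\mathbf a$ if some $H[K]$ with $H\in\mathcal S$ has a copy over $\mathbf a$. Given an independent $\eta$-layer $w'$, we write $\widetilde V$ for valuations under the weights $\min(w,w')$. We write $\mathbb E'$ for expectation over $w'$ alone.

**Proposition 6.2.** For every $\varphi(\mathbf x)$ and $s$ there are a finite set $\mathcal S$ of shapes, called a *skeleton*, and constants $C,\gamma>0$ with the following properties.

- (a) Whp, for all $\mathbf a$ and $1\le K\le n^\gamma$, if $V^s_\varphi(\mathbf a)\le K$, then $\mathcal S[CK]$ holds at $\mathbf a$.
- (b) For every $\eta>0$ there is $C_\eta$ such that whp $\chi$ has the following property. For all weights $w$, all $K\ge1$ and all $\mathbf a$ at which $\mathcal S[K]$ holds, $\mathbb E'\widetilde V^s_\varphi(\mathbf a)\le C_\eta K$.

*Proof.* We use induction on $\varphi$, for all $s$ at once. The constant $0$ gets the shape without constraints, and $\infty$ gets no shape. A literal gets a single constraint of scale $s$. For a disjunction take the union of the skeletons, and for a conjunction take all gluings. For $\exists^{\neq}y$, turn $y$ into a non-root. Both properties are immediate in these cases.

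Let $\varphi=\forall^{\neq}y\,\vartheta$. Let $\mathcal S'$ and $\mathcal S''$ be skeletons of $\vartheta$ at $s+1$ and $s$. For each frequent $H\in\mathcal S'$, let $A_H$ be its smallest minimiser. By Lemma 6.1, the constraints inside $A_H\cup\{y\}$ that involve $y$ have height $0$. They therefore concern dense symbols and have scale at most $0$.

Call a system $J$ *complete* if, for every dense type over $J$, there is an entry for which the type gives all these constraints their required signs. We prove two claims, with a suitable constant $r$ and with the same quantifiers as in (a) and (b).

- (a′) If $V^s_\varphi(\mathbf a)\le K$, then $J[CK]$ has a copy over $\mathbf a$ for some complete system $J$ with $|J|\le r$.
- (b′) If $J$ is complete and $J[K]$ has a copy over $\mathbf a$ with image $Z$, then $\mathbb E'\widetilde V^{s+1}_\vartheta(\mathbf a,b)\le C_\eta K$ for all $b\notin Z$.

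*Proof of (a′).* Choose $\gamma_0>0$ so small that lowering all scales by $\gamma_0$ keeps every $A_H$ rigid and every rare shape rare. Apply Lemmas 4.2(2) and 6.1 to the lowered patterns. Whp the following holds for all $\mathbf a$ and all $K'\le n^{\gamma_0}$. The copies of all $A_H[K']$ over $\mathbf a$ cover, together with $\mathbf a$, a set $Z$ of at most $r$ elements. Rare shapes with bound $K'$ have copies over $(\mathbf a,b)$ for only $o(n)$ elements $b$. Here $r$ does not depend on $K'$.

Take $\rho$ from Lemma 4.4 for this $r$. Put $K'=2C'K/\rho$, where $C'$ is the constant in (a) for $\mathcal S'$, and take $\gamma$ small enough. By (5), at most $\rho n/2$ elements $b$ have $V^{s+1}_\vartheta(\mathbf a,b)>2K/\rho$. So every dense type over $Z$ is realised by an element $b$ for which a frequent $H[K']$ has a copy over $(\mathbf a,b)$. The restriction of this copy to $A_H$ is among the copies that cover $Z$. These copies therefore form a complete system.

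*Proof of (b′).* Choose an entry $(H,\iota)$ that matches the dense type of $b$ over $Z$. Write $w'=\min(w_1,w_2)$ with independent $(\eta/2)$-layers.

The constraints inside $A_H$ hold with bound $K$. The remaining constraints inside $A_H\cup\{y\}$ have the right signs, and they hold once the bound exceeds their weights in $w_1$. To all other constraints we apply Lemma 4.3(2), with $R=A_H\cup\{y\}$ and the layer $w_1$.

We obtain a variable $T$, of bounded expectation over $w_1$, such that $\mathcal S'[\max(K,T)]$ holds at $(\mathbf a,b)$ for the weights $\min(w,w_1)$. Now (b) for $\mathcal S'$, applied with $w_2$, proves (b′).

To define $\mathcal S$, take each complete system $J$ of size at most $r$. For every $z\in J\setminus\mathbf x$, glue to it a shape of $\mathcal S''$ rooted at $(\mathbf x,z)$, in all possible ways. Property (a) follows from (a′), because $V^s_\varphi(\mathbf a)\le K$ implies $V^s_\vartheta(\mathbf a,b)\le K$ for every $b$. Property (b) follows from (b′) and (b) for $\mathcal S''$, by splitting (5) as
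$$V^s_\varphi(\mathbf a)=\sum_{z\in Z\setminus\mathbf a}V^s_\vartheta(\mathbf a,z)+\frac1n\sum_{b\notin Z}V^{s+1}_\vartheta(\mathbf a,b).\tag{6}$$
∎

Let $\Gamma=\mathbb Q+\mathbb Q/d+\mathbb Q\beta/d$, where the last summand is omitted if there are no sparse symbols. For dense symbols and $d=1$, we have $\Gamma=\mathbb Q$.

**Theorem 6.3.** For every admissible first-order sentence $\psi$, one of the following holds.

1. Whp $\pi[\![\psi]\!]=0$.
2. Whp $\pi[\![\psi]\!]=\infty$.
3. There is $\alpha\in\Gamma$ such that $\log_n\pi[\![\psi]\!]\to\alpha$ in probability and $n^{-\alpha}\pi[\![\psi]\!]$ is bounded in probability.

*Proof.* Call $s$ *tight* if $V^s_\psi$ is bounded in probability. Let $\mathcal S$ be a skeleton of $\psi$ at $s$.

Suppose that some shape in $\mathcal S$ is weakly safe over $\varnothing$. Split $w$ into two $(1/2)$-layers, and apply Lemma 4.3(2) to the first and (b) to the second. Whp $\mathbb E[V^s_\psi\mid\chi]\le C$, so $s$ is tight.

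Otherwise every shape has a subset with negative $\delta$. For small $c$, whp $\mathcal S[n^c]$ then fails. By (a), whp $V^s_\psi\ge n^{c'}$ for some $c'>0$.

Thus the tight values form a downward closed set with open complement. Whp a cost that is neither $0$ nor $\infty$ lies between $n^{-C}$ and $n^C$. So we are in case 1 if all $s$ are tight, and in case 2 if none is. Otherwise there is a largest tight value $s$, and $\alpha=-s$ has the asymptotic properties in case 3.

Suppose that this $s$ is not in $\Gamma$. All scales in the construction have the form $s+j$ with $j\in\mathbb N$, so none of them is $0$. Moreover, no $\delta(B/R)$ with $B\neq R$ is $0$. Indeed, such an equation would make $\beta$ rational if it involved no positive scale, and would put $s$ in $\Gamma$ otherwise.

The proof of tightness, including that of (b), used only finitely many facts about the scales: that certain scales are at most $0$, and that certain extensions are weakly safe. All these inequalities are now strict. They survive when a small $\epsilon>0$ is added to every scale, and gluings and completeness are unaffected by this shift. So the shifted shapes show that $s+\epsilon$ is tight, a contradiction. ∎

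For dense symbols and rational $d$ and $s$, the construction of skeletons is effective. It is then decidable whether $\alpha\le a$, for given $\psi$ and rational $a$.

## 7 Averages of local terms

Skeletons lose constant factors. To recover them, we need a finer representation of formulae.

A *local term* $U(\mathbf x)$ is a finite set of patterns $H$ with roots $\mathbf x$, each with a value $v_H\in[0,\infty)$. It evaluates to
$$U(\mathbf a)=\min\{v_H:H\text{ has a copy over }\mathbf a\},$$
where $\min\varnothing=\infty$. Local terms are closed under minima, under sums (by gluing), under adding roots, and under minimisation over a root. We show that they are approximately closed under bounded averages.

A *link* over $A$ is a pattern $L\supseteq A\cup\{y\}$ that is safe over $A$, is balanced over $A\cup\{y\}$, and satisfies $\delta(A\cup\{y\}/A)=1$. Thus $\delta(L/A)=1$. For an injection $f$ defined on $A$, let $N(L,f)$ be the set of values $g(y)$, where $g$ ranges over the extensions of $f|_A$ to $L$.

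**Lemma 7.1.** Let $L_1,\dots,L_m$ be links over subsets of a finite set $Z$. There is a constant $p$ such that whp, uniformly for all injections $f\colon Z\to[n]$,
$$\Big|\bigcup_iN(L_i,f)\Big|=(p+o(1))n.$$
Here $p$ is the limiting probability that a fixed $b\notin f(Z)$ belongs to the union.

*Proof.* The limit $p$ exists by Lemma 4.5, after distinguishing which vertices of a link are mapped into $f(Z)$. Fix $f$ and let $X$ be the size of the union, so that $\mathbb EX=(p+o(1))n$.

Let $L_i$ be a link over $A_i$. By safety, $\delta(L_i/B)<1$ whenever $A_i\subsetneq B\subseteq L_i$. So Lemma 4.2(1) bounds by $n^{1-c}$ the number of extensions that send a given new vertex to a given element. Hence there is an event $\mathcal G$, of probability $1-n^{-\omega(1)}$, on which each atom is used by at most $Cn^{1-c}$ extensions.

We use Talagrand's convex distance inequality [23] in the following form. Let $\mathcal A,\mathcal B$ be events in a product space. Suppose that every $\omega\in\mathcal B$ has a non-negative vector $(a_e)$ of Euclidean norm at most $D$ such that $\sum_{e:\,\omega_e\ne\omega'_e}a_e\ge u$ for all $\omega'\in\mathcal A$. Then $\Pr[\mathcal A]\Pr[\mathcal B]\le\exp(-u^2/4D^2)$.

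For $\omega\in\mathcal G$, choose one extension for each element of the union, and let $a_e$ count the chosen extensions that use $e$. Then $\sum a_e\le Cn$, and so $\sum a_e^2\le Cn^{2-c}$. To lower $X$ by $u$, one must change atoms whose $a_e$ sum to at least $u$. With $u=n^{1-c/4}$ we get, for every $x$,
$$\Pr[X\le x]\cdot\Pr[X\ge x+u,\ \mathcal G]\le\exp(-n^{c/2}/C).$$
So $X$ is within $u$ of its median with probability $1-n^{-\omega(1)}$, and the median is $(p+o(1))n$. A union bound over $f$ completes the proof. ∎

**Lemma 7.2.** Let $L$ be a link over $A$, and let $\epsilon>0$. There is $r$ such that whp every family $\mathcal F$ of injections $A\to[n]$ has a subfamily $\mathcal F_0$ of at most $r$ members with
$$\Big|\bigcup_{f\in\mathcal F}N(L,f)\setminus\bigcup_{f\in\mathcal F_0}N(L,f)\Big|\le\epsilon n.$$

*Proof.* We prove this, for all $\epsilon$, for families whose members agree on $Z\subseteq A$, by downward induction on $Z$. The case $Z=A$ is trivial, so let $P=A\setminus Z$ be non-empty.

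Submodularity gives $\delta(B/Z)\ge\delta(B\cup P/A)$ for $Z\subseteq B\subseteq L\setminus P$, and likewise with $y$ added to $Z$ and $A$. Hence $L\setminus P$ is safe over $Z$ and weakly safe over $Z\cup\{y\}$, and $\delta(Z\cup\{y\}/Z)=1$. Let $Q\subseteq L\setminus P$ be the largest set that is balanced over $Z\cup\{y\}$. Then $Q$ is a link over $Z$. The set $N(Q,f)$ is the same for all members of the family, and it contains each $N(L,f)$.

Fix maps $f_1,\dots,f_m$ that agree on $Z$ and have pairwise disjoint images of $P$, and fix $b$ outside their images. We claim that
$$\Pr\Big[b\in N(Q,f_1)\setminus\bigcup_jN(L,f_j)\Big]\le C/m+o(1),\tag{7}$$
where $C$ does not depend on $m$.

The expected number of extensions $g$ to $Q$ with $g(y)=b$ is bounded, and those that meet some $f_j(P)$ contribute $o(1)$. Fix a map $g$ that avoids these sets, and condition on its being an extension. Let $X_j$ count the extensions of $f_j$ to $L$ that agree with $g$ on $Q$.

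The exponent of $\mathbb EX_j$ is $\delta(L/A)-\delta(Q/Z)=0$. So $\mathbb EX_j$ tends to a positive constant. By (1), $\mathbb EX_j^2\le C$, since $\delta(L/B)\le0$ for all $B\supseteq A\cup\{y\}$.

Now let $i\ne j$, and consider pairs of extensions counted by $X_i$ and $X_j$. Pairs in which the first meets $f_j(P)$ contribute $o(1)$ to $\mathbb EX_iX_j$. For the other pairs, let $S\subseteq L\setminus(Q\cup P)$ be the set that the second maps into the image of the first. If $S$ is empty, the two events are independent. Otherwise, given the first extension, the expected number of second ones has exponent at most
$$\delta(L/A)-\delta(Q\cup S/Z)=-\delta(Q\cup S/Q).$$
This is negative, by maximality of $Q$. Thus $\mathbb EX_iX_j\le\mathbb EX_i\,\mathbb EX_j+o(1)$. Chebyshev's inequality gives $\Pr[\sum_jX_j=0]\le C/m+o(1)$, and summing over $g$ proves (7).

Choose $m$ with $C/m<\epsilon$. By Lemma 7.1, whp any $m$ maps as above cover all but $\epsilon n$ elements of $N(Q,f_1)$. If $\mathcal F$ contains $m$ such maps, we are done.

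Otherwise, a set of at most $m|P|$ elements meets $f(P)$ for every $f\in\mathcal F$. Then $\mathcal F$ splits into at most $m|P|^2$ families, each of which agrees on a proper superset of $Z$. Apply the induction hypothesis to each of them, with error $\epsilon/(m|P|^2)$. ∎

**Proposition 7.3.** For every local term $U(\mathbf x,y)$ and all $M,\epsilon>0$ there is a local term $U_0(\mathbf x)$ such that whp, for all $\mathbf a$,
$$\Big|U_0(\mathbf a)-\frac1n\sum_{b\notin\mathbf a}\min(U(\mathbf a,b),M)\Big|\le\epsilon.$$

*Proof.* Write $A(\mathbf a)$ for the average. By Lemma 6.1, deleting the rare patterns changes it by $o(1)$. For each frequent $H$, let $A_H$ now be the largest minimiser, and let $L_H$ be the largest subpattern that is balanced over $A_H\cup\{y\}$.

Then $L_H$ is a link over $A_H$, and $H$ is safe over $L_H$. By Lemma 4.3(1), whp $H$ has a copy over $(\mathbf a,b)$ exactly when $b\in N(L_H,f)$ for some copy $f$ of $A_H$ over $\mathbf a$.

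For a system $J$ and an injection $f\colon J\to[n]$, put
$$A_J(f)=\frac1n\sum_b\min\big(\{M\}\cup\{v_H:(H,\iota)\text{ is an entry and }b\in N(L_H,f\iota)\}\big).$$
Apply Lemma 7.1 to each of the finitely many level sets of the summand. It gives a constant $v_J$ such that whp $A_J(f)=v_J+o(1)$, uniformly in $f$.

If $f$ is a copy of $J$ over $\mathbf a$, then $A_J(f)\ge A(\mathbf a)-o(1)$. Conversely, apply Lemma 7.2 to the family of all copies of each $A_H$ over $\mathbf a$. It yields a copy $f$ of a system $J$, of size at most some constant $r$, with $A_J(f)\le A(\mathbf a)+\epsilon/2$. So we can take for $U_0$ the systems of size at most $r$, with the values $v_J$. ∎

## 8 The convergence law

Proposition 7.3 handles only bounded averages. A small proportion of very expensive elements could still dominate the sum (5). We control these elements with skeletons, at the price of an additional layer of weights, which we remove at the end.

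**Proposition 8.1.** For all $\varphi(\mathbf x)$, $s$, $M\ge1$ and $\epsilon,\eta>0$ there is a local term $U$ such that whp, for all $\mathbf a$:

- (L) if $V^s_\varphi(\mathbf a)\le M$, then $U(\mathbf a)\le V^s_\varphi(\mathbf a)+\epsilon$;
- (U) if $U(\mathbf a)<\infty$, then $\mathbb E'\big(\widetilde V^s_\varphi(\mathbf a)-U(\mathbf a)\big)_+\le\epsilon$.

*Proof.* We use induction on $\varphi$, and it suffices to obtain the error $4\epsilon$. Constants are trivial. For a literal, take the constraints of scale $s$ whose bounds are the positive multiples of $\epsilon$ up to $M+\epsilon$. Use each bound as the value of its pattern. For $\lor$, $\land$ and $\exists^{\neq}$, apply the corresponding operation to the local terms. To check (L) for a minimum, use the alternative that minimises $V$. To check (U), use the one that minimises $U$.

Let $\varphi=\forall^{\neq}y\,\vartheta$. By (a′) and (b′) there are constants $r,K,C_1$ with the following properties, whp. Call $Z$ a *support* for $\mathbf a$ if it is the image of a copy of $J[K]$ over $\mathbf a$, where $J$ is a complete system of size at most $r$. If $V^s_\varphi(\mathbf a)\le M$, then $\mathbf a$ has a support. For every support $Z$ and every $b\notin Z$,
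$$\mathbb E'\widetilde V^{s+1}_\vartheta(\mathbf a,b)\le C_1.\tag{8}$$

Only now do we choose the truncation level, $M'=\max(1,C_1(M+5\epsilon)/\epsilon)$. By induction, take a local term $U'$ for $\vartheta$ with parameters $s+1,M',\epsilon$, and a local term $U''$ for $\vartheta$ with parameters $s,M,\epsilon/r$. Let $U_0$ approximate
$$A(\mathbf a)=\frac1n\sum_{b\notin\mathbf a}\min(U'(\mathbf a,b),M')$$
within $\epsilon$, as in Proposition 7.3. By the closure properties of local terms,
$$U_0(\mathbf a)+\min_{Z\text{ a support}}\ \sum_{z\in Z\setminus\mathbf a}U''(\mathbf a,z)$$
is a local term. Let $U$ be obtained from it by deleting all patterns of value greater than $M+4\epsilon$.

For (L), take any support $Z$. We have $\min(U',M')\le V^{s+1}_\vartheta+\epsilon$ everywhere, and hence
$$U_0(\mathbf a)\le\frac1n\sum_{b\notin Z}V^{s+1}_\vartheta(\mathbf a,b)+2\epsilon+\frac{rM'}n.$$
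Also $U''(\mathbf a,z)\le V^s_\vartheta(\mathbf a,z)+\epsilon/r$ for $z\in Z\setminus\mathbf a$. By (6), $U(\mathbf a)\le V^s_\varphi(\mathbf a)+4\epsilon$.

For (U), take a support $Z$ that attains the minimum. Since $A(\mathbf a)\le M+5\epsilon$, the set $B$ of all $b\notin Z$ with $U'(\mathbf a,b)\ge M'$ has at most $\epsilon n/C_1$ elements. Using (6), and omitting $\mathbf a$ from the notation, we get
$$\widetilde V^s_\varphi-U\le\epsilon+\sum_{z\in Z\setminus\mathbf a}\big(\widetilde V^s_\vartheta(z)-U''(z)\big)_++\frac1n\sum_{b\notin Z\cup B}\big(\widetilde V^{s+1}_\vartheta(b)-U'(b)\big)_++\frac1n\sum_{b\in B}\widetilde V^{s+1}_\vartheta(b).$$
The sets $Z$ and $B$ do not depend on $w'$. So each of the three sums has expectation at most $\epsilon$, the first two by induction and the last by (8). ∎

**Theorem 8.2 (Convergence law).** Let $F$ be regular, and let $\beta$ be irrational if there are sparse symbols. For all admissible first-order sentences $\psi_1,\dots,\psi_m$ and all real $s_1,\dots,s_m$, the vector
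$$\big(n^{s_1}\pi[\![\psi_1]\!],\dots,n^{s_m}\pi[\![\psi_m]\!]\big)$$
converges in distribution on $[0,\infty]^m$. In particular, in case 3 of Theorem 6.3, $n^{-\alpha}\pi[\![\psi]\!]$ converges in distribution to a finite random variable.

*Proof.* Let $G(t)=1-e^{-t}$, which is increasing, concave and 1-Lipschitz. Put $V=V^s_\psi$ and take $U$ from Proposition 8.1. Properties (L) and (U) give
$$G(U)\le G(V)+\epsilon+e^{-M}\ \text{ whp},\qquad \mathbb EG(\widetilde V)\le\mathbb EG(U)+\epsilon+o(1).$$

Put $\theta=(1+\eta)^{1/\kappa}$. By (R2), $(1+\eta)\Lambda(t/\theta)\le\Lambda(t)$. So $\theta\min(w,w')$ stochastically dominates $w$. Since valuations are monotone and homogeneous,
$$\mathbb EG(V)\le\mathbb EG(\theta\widetilde V)\le\theta\,\mathbb EG(\widetilde V).$$
Combining these bounds yields
$$\limsup_{n\to\infty}\mathbb E|G(V)-G(U)|\le3\epsilon+2e^{-M}+\theta-1,$$
and the right-hand side can be made arbitrarily small.

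By Lemma 4.5, any finite tuple of local terms without roots converges in distribution. Hence the expectation of every Lipschitz function of $(G(V^{s_i}_{\psi_i}))_{i\le m}$ converges. This vector lies in the compact set $[0,1]^m$, so it converges in distribution. ∎

**Corollary 8.3.** Give the true literals independent values in $[0,1]$ with a continuous, strictly positive density. Then the Viterbi value and the Łukasiewicz value of every admissible first-order sentence converge in distribution.

*Proof.* If $X$ is the value of a literal, its cost is $-\log X$ or $1-X$, respectively. Both satisfy (R1) with $d=1$. For (R2), it suffices to bound $t\Lambda'(t)/\Lambda(t)$ away from $0$. In the first case, $\Lambda'$ lies between two positive constants. In the second case, $(1-F)\Lambda\le F$ gives $t\Lambda'/\Lambda\ge tF'/F\ge c$. Now apply Theorem 8.2 with $s=0$. ∎

We also obtain an inexpressibility result for a numerical parameter. The sum $D$ of all shortest-path distances is the cost of the sentence
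$$\forall x\forall y\,[\mathbf{lfp}\,Txy.\ x=y\lor\exists z(Exz\land Tzy)](x,y).$$

**Corollary 8.4.** On the complete graph with standard exponential weights, no first-order sentence has a cost that is whp within a factor $o(\log n)$ of $D$.

*Proof.* Janson [14] proved that the distance between two fixed vertices and the largest distance, divided by $(\log n)/n$, converge in probability to $1$ and $3$. Hence whp $D=\Theta(n\log n)$. An approximating sentence would have $\alpha=1$, and its cost divided by $n$ would tend to infinity. This contradicts Theorem 6.3. ∎

So the factor $n^{o(1)}$ in Corollary 5.2 can be unbounded. For first-order sentences it is bounded in probability, but it can tend to zero.

**Example 8.5.** Take dense symbols, exponential weights and
$$\psi=\exists x\forall y\exists z\exists u\,(Exz\land Rzyu).$$
For each $j$, whp some $x$ has $j$ outgoing edges of weight at most $1/(jn)$, which gives cost $O(1/j)$. For each $\gamma>0$, whp every $x$ has only boundedly many edges of weight at most $n^{-1-\gamma}$, and every $z$ has only $o(n)$ atoms $Rzyu$ of such weight. The cost is therefore at least $cn^{-\gamma}$. Thus $\alpha=0$, and the limit in Theorem 8.2 is $0$.

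## 9 Conclusion

With continuous random costs, the 0-1 law for values fails, but two laws take its place. The exponent of the cost obeys a 0-1 law, for first-order logic as well as for fixed-point and infinitary logic. For first-order logic, the exponent has an explicit arithmetic form and the normalised cost has a limit distribution. Both laws allow sparse relations that occur positively. The comparison behind the first law also gives threshold exponents for all negation-free fixed-point and infinitary properties of random graphs.

Several questions remain open. Positivity cannot be dropped from Corollary 5.3 [18, 20], but we do not know whether Theorem 8.2 extends to negated sparse relations at irrational $\beta$, or to positive ones at rational $\beta$. We have not determined the exact order of the cost when the limit is zero, as in Example 8.5. Finally, we do not know whether the countable set of exceptions in Corollary 5.2 can be infinite for an LFP-sentence.
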